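\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Positive flags and uniform transversality]
{Positive flags for real groups and uniform transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the flag variety of a real simple Lie group endowed with a positive structure in the sense of Guichard--Wienhard. We prove that there is an explicit number $N$ such that every flag is transverse to some member of every positive $N$-tuple. This settles a conjecture of Flamm--Tholozan--Wang--Zhang, and extends to all positive structures the finiteness theorem of Saldanha--Shapiro--Shapiro for $\SL(n,\R)$. For $\SO(p,q)$ we also obtain the optimal statement about isotropic lines. It follows from a Frenet property: subspaces of total dimension $2p-1$ taken from the members of a positive tuple are in direct sum, and their sum has signature $(p,p-1)$, exactly as for the principal curve of the split subgroup $\SO(p,p-1)$.
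\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected real simple Lie group with finite centre, and let $\F$ be the flag variety defined by a set $\Theta$ of simple restricted roots. A \textbf{positive structure} on $(G,\Theta)$, in the sense of Guichard and Wienhard \cite{GW}, singles out certain tuples of points of $\F$, the \textbf{positive tuples}, which play the role of cyclically ordered points on a circle. When $G$ is split this is the total positivity of Lusztig \cite{L} and Fock--Goncharov \cite{FG}. There are three further families: the Hermitian groups of tube type, the groups $\SO(p,q)$, and four exceptional groups of real rank four.

The members of a positive tuple are pairwise transverse. One may ask how many of them can fail to be transverse to an arbitrary flag $y\in\F$. For $G=\SL(n,\R)$ this is a question about linear differential equations: it asks for the number of zeros of the Wronskian of $k$ solutions of a disconjugate equation of order $n$. B.~Shapiro and M.~Shapiro \cite{SS} conjectured the bound $k(n-k)$. Together with Saldanha they proved it for $k=2$ \cite{SSS1}, and showed that a bound depending only on $k$ and $n$ always exists \cite{SSS2}. This is not a formal matter, since proper subvarieties of $\F$ may contain positive tuples of any length. The flags tangent to a conic are an example.

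In their work on positive representations over real closed fields, Flamm, Tholozan, Wang and Zhang conjecture that a uniform bound exists for every positive structure (see the discussion following Lemma 3.45 in \cite{FTWZ}). They deduce it from the case of $\SL(n,\R)$ for flag varieties that embed positively into a variety of complete flags, and they treat the Hermitian case by a cocycle argument. In this paper we prove the conjecture. The new cases are the split groups of types $D$, $E$ and $F$, the groups $\SO(p,q)$ with $p\geq3$, and the exceptional family.

Section \ref{sec positive} collects the facts about positive structures that we need, and contains nothing new. In Section \ref{sec causal} we join the members of a positive tuple by a path tangent to a field of cones, and we show that such a path is monotone in every affine chart of $\F$.

The main result is proved in Section \ref{sec main}. We start from a flag transverse to the whole path and move it to $y$, crossing one wall of the Weyl group of $\Theta$ at a time. Monotonicity controls the number of non-transverse points created at each wall, in the manner of Rolle's theorem. Section \ref{sec split} refines the count for split groups. Theorems \ref{thm main} and \ref{thm split} together read as follows.

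\begin{thm*}
Let $(G,\Theta)$ have a positive structure, and let $N$ be the number in Table \ref{tab}. For every positive tuple $(x_1,\dots,x_m)$ and every $y\in\F$, fewer than $N$ of the flags $x_j$ fail to be transverse to $y$. Moreover:
\begin{enumerate}
\item[1.] If $G$ is Hermitian of tube type and of rank $r$, then $N=r+1$, and this is optimal.
\item[2.] For $\SO(p,q)$ with $p<q$, the number $N$ does not depend on $q$.
\item[3.] For the total positivity of a split group with Coxeter number $h$, one can replace $N$ by $(h-1)(1+\sqrt2)^h$.
\end{enumerate}
\end{thm*}

The statement carries over to real closed fields (Corollary \ref{cor fields}). Outside the Hermitian case we do not claim that these constants are optimal, and we do not determine the optimal ones for general flags.

We do find the optimal statement for isotropic lines in $\R^{p,q}$, in Section \ref{sec orthogonal}. Here a point of $\F$ is a flag $x^1\subset\dots\subset x^{p-1}$ of isotropic subspaces. Theorem \ref{thm frenet} gives the following.

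\begin{thm*}
Let $2\leq p<q$, and let $(x_1,\dots,x_m)$ be a positive tuple of isotropic flags in $\R^{p,q}$. If $0\leq a_j\leq p-1$ and $\sum_j a_j=2p-1$, then the sum
$$x_1^{a_1}+\dots+x_m^{a_m}$$
is direct and has signature $(p,p-1)$. An isotropic line is orthogonal to at most $2p-2$ of the lines $x_j^1$, and any $2p-2$ of them are orthogonal to some isotropic line.
\end{thm*}

This is the analogue for $\SO(p,q)$ of the direct sum property of Labourie's Frenet curves \cite{Lab}. For $p=2$ it is the familiar fact that a positive triple spans a subspace of signature $(2,1)$. Transversality properties of positive triples for larger $p$ were established by Beyrer and Pozzetti \cite{BP}. Our proof deforms the tuple to one lying on the principal curve of the split subgroup $\SO(p,p-1)$. The point is to show that no isotropic line orthogonal to the sum can appear or disappear on the way.

\section{Positive structures}\label{sec positive}

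For this section we follow \cite{GW}. See also \cite{GLW}.

\subsection{Flags and transversality}
Let $\Delta$ be a system of simple restricted roots of the Lie algebra $\g$ of $G$, and let $\emptyset\neq\Theta\subset\Delta$. Giving degree one to the roots in $\Theta$ and degree zero to the other simple roots, we obtain a grading $\g=\bigoplus_k\g_k$. Put
$$\lie{l}=\g_0,\qquad \lu=\bigoplus_{k>0}\g_k,\qquad \lu^-=\bigoplus_{k<0}\g_k,\qquad x_+=\lie{l}\oplus\lu,\qquad x_-=\lie{l}\oplus\lu^-.$$
The normalisers of $x_+$ and $x_-$ are opposite parabolic subgroups $LU$ and $LU^-$. Let $L^0$ be the identity component of $L$. We have $L$-invariant decompositions $\g_{\pm1}=\bigoplus_{\alpha\in\Theta}\lu_{\pm\alpha}$, where $\lu_{\pm\alpha}$ is the sum of the root spaces for the roots congruent to $\pm\alpha$ modulo the span of $\Delta\setminus\Theta$. Taking components of the logarithm defines group homomorphisms
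$$\pi:U\to\g_1,\qquad \pi_\alpha:U\to\lu_\alpha.$$

Let $\F$ be the set of conjugates of $x_-$. In all the cases that concern us $x_+\in\F$. Two flags $x,y\in\F$ are \textbf{transverse} if $x+y=\g$. By the Bruhat decomposition, the flags transverse to $x_+$ form the dense open orbit $Ux_-\cong U$, the group $G$ acts transitively on transverse pairs, and multiplication is a diffeomorphism from $U\times L\times U^-$ onto the set of $g\in G$ with $gx_-$ transverse to $x_+$.

\subsection{Cones and the Weyl group of $\Theta$}
The pair $(G,\Theta)$ has a \textbf{positive structure} if each $\lu_\alpha$, $\alpha\in\Theta$, contains a non-empty $L^0$-invariant open convex cone $c_\alpha$ whose closure contains no line. We fix such cones and set
$$C=\bigoplus_{\alpha\in\Theta}c_\alpha\subset\g_1.$$
The possible pairs are listed in Table \ref{tab}. In the first row $\Theta=\Delta$, and in the second $\F$ is the Shilov boundary. In the third and fourth rows $\Theta$ consists of the long simple roots of a restricted root system of type $B_p$ and $F_4$ respectively.

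\begin{table}[ht]
\caption{Positive structures}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
$\g$ & $W(\Theta)$ & $r_\alpha$ & $N$\\
\hline
split, with $\ell$ positive roots & that of $\g$ & $1$ & $2^\ell$\\
\hline
tube type, of rank $r$ & $A_1$ & $r$ & $r+1$\\
\hline
$\so(p,q)$, $2\leq p<q$ & $B_{p-1}$ & $1,\dots,1,2$ & $2^{(p-1)(p-2)}3^{p-1}$\\
\hline
$\lie{f}_{4(4)},\lie{e}_{6(2)},\lie{e}_{7(-5)},\lie{e}_{8(-24)}$ & $G_2$ & $1,3$ & $512$\\
\hline
\end{tabular}
\end{table}

\begin{prop}[\cite{GW}]\label{prop structure}
Let $\alpha\in\Theta$.
\begin{enumerate}
\item[1.] The Levi subalgebra with simple roots $(\Delta\setminus\Theta)\cup\{\alpha\}$ is $\lie{m}_\alpha=\lu_{-\alpha}\oplus\lie{l}\oplus\lu_\alpha$.
\item[2.] The space $\lu_\alpha$ is a simple Euclidean Jordan algebra, of rank $r_\alpha$, with symmetric cone $c_\alpha$. The image of $L^0$ in $\mathrm{GL}(\lu_\alpha)$ is the identity component of the automorphism group of $c_\alpha$.
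\item[3.] There is an element $\sigma_\alpha$ of the restricted Weyl group such that $x_\alpha:=\sigma_\alpha x_+$ is obtained from $x_+$ by replacing the summand $\lu_\alpha$ with $\lu_{-\alpha}$. These elements are Coxeter generators of a group $W(\Theta)$, whose longest element takes $x_+$ to $x_-$.
\end{enumerate}
\end{prop}

We fix representatives of the $\sigma_\alpha$ in $G$ and a reduced expression $\sigma_{\gamma_1}\cdots\sigma_{\gamma_\ell}$ of the longest element of $W(\Theta)$. Define
\begin{equation}\label{eq N}
N=\prod_{k=1}^\ell(r_{\gamma_k}+1).
\end{equation}
This gives the last column of Table \ref{tab}. Indeed, for $\so(p,q)$ we have $\ell=(p-1)^2$ and the root with $r_\alpha=2$ occurs $p-1$ times, while in the last row each of the two roots occurs three times.

An element of $\lu_\alpha$ has $r_\alpha$ real eigenvalues \cite[Chap.~III]{FK}. It is \textbf{invertible} if none of them vanishes, and it lies in $c_\alpha$ if and only if all of them are positive. We will use Sylvester's law of inertia for Jordan algebras \cite{Ka}: two elements lie in the same $L^0$-orbit if and only if they have the same numbers of positive and of negative eigenvalues. In particular, the orbit of an element is open if and only if the element is invertible.

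\subsection{Positive tuples}
Let $U^{\geq0}$ be the semigroup generated by the sets $\exp(\overline{c_\alpha})$, and let $U^{>0}$ be its interior in $U$.

\begin{prop}[\cite{GW}]\label{prop semigroup}
The set $U^{>0}$ is a semigroup, with closure $U^{\geq0}$. Moreover:
\begin{enumerate}
\item[1.] The map $(Y_1,\dots,Y_\ell)\mapsto\exp Y_1\cdots\exp Y_\ell$ is a diffeomorphism from $c_{\gamma_1}\times\dots\times c_{\gamma_\ell}$ onto $U^{>0}$.
\item[2.] The set $U^{>0}x_-$ is a connected component of the set of flags transverse to both $x_+$ and $x_-$. It equals $(U^-)^{>0}x_+$, where $(U^-)^{>0}\subset U^-$ is defined in the same way from suitable invariant cones in the spaces $\lu_{-\alpha}$.
\end{enumerate}
\end{prop}

\begin{defi}
A tuple of at least three flags is \textbf{positive} if some automorphism of $\g$ acting trivially on the restricted Dynkin diagram takes it to one of the form
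$$(x_+,\ x_-,\ u_1x_-,\ u_1u_2x_-,\ \dots,\ u_1\cdots u_kx_-),\qquad u_i\in U^{>0}.$$
\end{defi}

Positivity is invariant under cyclic permutations, reversal and passage to subtuples \cite{GW}. The automorphisms in the definition preserve $\F$ and transversality. We call two tuples related by such an automorphism \textbf{equivalent}.

\section{Causal paths}\label{sec causal}

Piecewise $C^1$ maps are assumed to have finitely many pieces, each of class $C^1$ up to its ends.

\begin{defi}\label{def causal}
A \textbf{causal lift} on an interval $I$ is a piecewise $C^1$ map $g:I\to G$ such that
$$g^{-1}\dot g\in C+\lie{l}+\lu^-$$
on every piece, and $g(t+)\in g(t-)U^-$ at every break point. The continuous path $x(t)=g(t)x_-$ in $\F$ is then called a \textbf{causal path}.
\end{defi}

Left translates of causal lifts are causal lifts. Jumps will only be needed in Section \ref{sec orthogonal}.

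\begin{lm}\label{lm chart}
Let $g$ be a causal lift such that $g(t)x_-$ is transverse to $x_+$ for all $t\in I$. Write $g=nlv$ with $n\in U$, $l\in L$, $v\in U^-$, and let $X(t)\in C$ be the component of $g^{-1}\dot g$ in $\g_1$. Then $n$ and $l$ are continuous, and
$$n^{-1}\dot n=\Ad(l)X.$$
In particular, if $l(t)\in L^0$ for some $t$, then $n^{-1}\dot n\in C$ on all of $I$.
\end{lm}

\begin{proof}
A jump of $g$ changes only $v$, so $n$ and $l$ are continuous. Put $b=lv$. Then
$$n^{-1}\dot n+\dot b\,b^{-1}=\Ad(b)(g^{-1}\dot g).$$
The subalgebra $\lie{l}\oplus\lu^-$ contains $\dot b\,b^{-1}$ and is preserved by $b$. It also contains $\Ad(v)X-X$, because $X$ has degree one. Taking components in $\lu$ gives the formula. The last assertion follows from the continuity of $l$ and the invariance of $C$ under $L^0$.
\end{proof}

Fix a Euclidean norm on $\lu$, and let $d$ be the corresponding left invariant Riemannian distance on $U$. Its closed balls are compact. Since $\overline C$ contains no line, there is a linear form $\lambda$ on $\g_1$ with $\lambda(X)\geq|X|$ for all $X\in\overline C$.

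\begin{lm}\label{lm compact}
Let $n:[0,T]\to U$ be continuous and piecewise $C^1$, with $n(0)=1$ and $n^{-1}\dot n\in\overline C$. Then $d(1,n(t))\leq\lambda(\pi(n(T)))$ for all $t$. In particular,
$$\pi(u)\in\overline C\quad\text{and}\quad d(1,u)\leq\lambda(\pi(u))\qquad\text{for all }u\in U^{>0}.$$
\end{lm}

\begin{proof}
The derivative of $\pi(n)$ is $n^{-1}\dot n$. Hence the length of the path is at most $\int_0^T\lambda(n^{-1}\dot n)\,dt=\lambda(\pi(n(T)))$. Every $u\in U^{>0}$ is the end point of such a path.
\end{proof}

Given $\mathbf X=(X_1,\dots,X_K)\in C^K$, let $u_{\mathbf X}:[0,K]\to U$ be the continuous path with $u_{\mathbf X}(0)=1$ and $u_{\mathbf X}^{-1}\dot u_{\mathbf X}=X_k$ on $[k-1,k]$. It is a causal lift, and $u_{\mathbf X}(t)x_-$ is always transverse to $x_+$.

\begin{prop}\label{prop interpolation}
Every positive tuple $(x_1,\dots,x_m)$ is equivalent to
$$\big(u_{\mathbf X}(k_1)x_-,\dots,u_{\mathbf X}(k_m)x_-\big)$$
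for some integers $0<k_1<\dots<k_m<K$ and some $\mathbf X\in C^K$.
\end{prop}

\begin{proof}
By its definition, a positive tuple can be prolonged by one more flag. Moving this flag to the first place by a cyclic permutation, we find that $(x_1,\dots,x_m)$ is equivalent to $(x_-,u_1x_-,\dots,u_1\cdots u_{m-1}x_-)$ with $u_i\in U^{>0}$.

Fix $E\in C$. By Proposition \ref{prop semigroup} and the implicit function theorem, the equation
$$\exp(Y_1+\epsilon E)\cdots\exp(Y_\ell+\epsilon E)=u_i$$
has a solution with $Y_k\in c_{\gamma_k}$ for all small $\epsilon>0$. Thus each $u_i$ is a product of elements of $\exp C$. Concatenate these products, and add a factor $\exp E$ at each end. The first extra factor only translates the tuple.
\end{proof}

\section{Uniform transversality}\label{sec main}

For a causal path $x:I\to\F$ and a flag $y$, let $Z(x,y)$ be the number, possibly infinite, of $t\in I$ such that $x(t)$ is not transverse to $y$.

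\subsection{Crossing a wall}

\begin{lm}\label{lm wall}
Let $n\in U$ and $\alpha\in\Theta$. Then $nx_-$ is transverse to $x_\alpha$ if and only if $\pi_\alpha(n)$ is invertible.
\end{lm}

\begin{proof}
Write $\g=\lie{n}^-\oplus\lie{m}_\alpha\oplus\lie{n}$, where $\lie{n}\subset\lu$ and $\lie{n}^-\subset\lu^-$ are the nilradicals of the two standard parabolic subalgebras with Levi factor $\lie{m}_\alpha$. With $\lie{r}=\lie{l}\oplus\lu_{-\alpha}$, we have
$$x_\alpha=\lie{r}\oplus\lie{n},\qquad x_-=\lie{r}\oplus\lie{n}^-.$$
Let $X=\pi_\alpha(n)$, so that $n=n'\exp X$ with $n'\in\exp\lie{n}$. The element $n'$ fixes $x_\alpha$, and $\exp X$ preserves both $\lie{n}^-$ and $\lie{m}_\alpha$. Therefore $nx_-$ is transverse to $x_\alpha$ if and only if
$$\lie{r}+\Ad(\exp X)\lie{r}=\lie{m}_\alpha.$$
The projection of $\Ad(\exp X)\lie{r}$ to $\lu_\alpha$ along $\lie{r}$ is $[X,\lie{l}]+[X,[X,\lu_{-\alpha}]]=[X,\lie{l}]$. So the condition says that the $L^0$-orbit of $X$ is open, that is, that $X$ is invertible.
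\end{proof}

\begin{lm}\label{lm inertia}
Let $X_1,\dots,X_k\in\lu_\alpha$ be non-invertible, with $X_{j+1}-X_j\in c_\alpha$ for all $j<k$. Then $k\leq r_\alpha$.
\end{lm}

\begin{proof}
Let $\nu(X)$ be the number of positive eigenvalues of $X$. For each $j<k$ there is an element $l\in L^0$ taking $X_{j+1}-X_j$ to the unit of the Jordan algebra. The eigenvalues of $\Ad(l)X_{j+1}$ are then those of $\Ad(l)X_j$ increased by one. One of the latter is zero, so $\nu(X_{j+1})\geq\nu(X_j)+1$. Hence $k-1\leq\nu(X_k)\leq r_\alpha-1$.
\end{proof}

\begin{prop}\label{prop rolle}
For every causal path $x$, every $g_0\in G$ and every $\alpha\in\Theta$,
$$Z(x,g_0x_\alpha)+1\leq(r_\alpha+1)\big(Z(x,g_0x_+)+1\big).$$
\end{prop}

\begin{proof}
Translating $x$, we may assume that $g_0=1$. We may also assume that $Z=Z(x,x_+)$ is finite. Removing the $Z$ corresponding times leaves at most $Z+1$ intervals. It suffices to show that on each of them $x(t)$ fails to be transverse to $x_\alpha$ at most $r_\alpha$ times, since then $Z(x,x_\alpha)\leq Z+r_\alpha(Z+1)$.

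On such an interval, write a causal lift as $nlv$. The group $L$ fixes $x_+$ and $x_\alpha$. After translating by an element of $L$, we may therefore assume that $l(t)=1$ for some $t$. By Lemma \ref{lm chart}, the continuous path $X(t)=\pi_\alpha(n(t))$ has derivative in $c_\alpha$. So $X(t')-X(t)\in c_\alpha$ whenever $t<t'$. Lemmas \ref{lm wall} and \ref{lm inertia} now give the claim.
\end{proof}

\subsection{The uniform bound}

\begin{thm}\label{thm main}
Let $N$ be given by (\ref{eq N}), and let $y\in\F$.
\begin{enumerate}
\item[1.] Let $x$ be a causal path on a compact interval, and assume that some flag is transverse to $x(t)$ for all $t$. Then $Z(x,y)<N$.
\item[2.] Fewer than $N$ members of a positive tuple fail to be transverse to $y$.
\end{enumerate}
\end{thm}

\begin{proof}
By compactness, the flags transverse to the whole path form an open set, which is non-empty by assumption. The flags transverse to $y$ are dense. So there is a flag $y_0$ transverse to $y$ with $Z(x,y_0)=0$. Choose $g\in G$ with $(y_0,y)=(gx_+,gx_-)$, and put
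$$g_k=g\,\sigma_{\gamma_1}\cdots\sigma_{\gamma_k},\qquad y_k=g_kx_+\qquad(0\leq k\leq\ell).$$
Then $y_k=g_{k-1}x_{\gamma_k}$ for $k\geq1$, and $y_\ell=y$ by Proposition \ref{prop structure}. Applying Proposition \ref{prop rolle} $\ell$ times, we obtain $Z(x,y)+1\leq N$. This proves \textit{1.}

Statement \textit{2.} follows from \textit{1.} and Proposition \ref{prop interpolation}.
\end{proof}

\begin{rk}
In the Hermitian case the bound is attained. Let $\epsilon_1,\dots,\epsilon_r$ be a Jordan frame, and let $X_j=\sum_i(j-i)\epsilon_i$. The flags $\exp(X_j)x_-$, $0\leq j\leq r+1$, form a positive tuple. By Lemma \ref{lm wall}, exactly $r$ of them fail to be transverse to $x_\alpha=x_-$.
\end{rk}

A map from the circle to $\F$ is \textbf{positive} if it takes cyclically ordered tuples to positive tuples. The limit maps of Hitchin, maximal and, more generally, positive representations of surface groups are of this kind \cite{GLW}. By a \textbf{Schubert variety} we mean the closure of an orbit of a minimal parabolic subgroup.

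\begin{cor}
A positive map sends fewer than $N$ points of the circle into any proper Schubert variety of $\F$.
\end{cor}

\begin{proof}
A minimal parabolic subgroup fixes a flag $y\in\F$, and its open orbit is the set of flags transverse to $y$. Every other orbit closure lies in the complement of this set.
\end{proof}

Positivity and transversality are semi-algebraic conditions. Suppose that they are defined over a real closed subfield $\mathbb K\subset\R$. The same formulas then define positive tuples and transverse pairs in $\F(\mathbb F)$, for every real closed field $\mathbb F\supset\mathbb K$.

\begin{cor}\label{cor fields}
Every flag in $\F(\mathbb F)$ is transverse to all but at most $N-1$ members of every positive tuple in $\F(\mathbb F)$.
\end{cor}

\begin{proof}
For tuples of a given length this is a first order statement with coefficients in $\mathbb K$. It holds over $\R$, and hence over $\mathbb F$ by the Tarski--Seidenberg principle.
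\end{proof}

\section{Split groups}\label{sec split}

In this section $G$ is split and $\Theta=\Delta=\{\alpha_1,\dots,\alpha_r\}$. Since $\F$ depends only on $\g$, we take for $G$ the real points of the simply connected algebraic group. We write $i\sim j$ for adjacent nodes of the Dynkin diagram, and identify $(\lu_{\alpha_i},c_{\alpha_i})$ with $(\R,\R_{>0})$.

Let $\omega_i$ be the fundamental weights, and let $D_i(g)$ be the lowest diagonal matrix coefficient of $g$ in the irreducible representation of lowest weight $-\omega_i$. Then $gx_-$ is transverse to $x_+$ if and only if no $D_i(g)$ vanishes. For $g=nlv\in ULU^-$ we have
\begin{equation}\label{eq minors}
D_i(g)=l^{-\omega_i},\qquad D_i(\sigma_{\alpha_i}^{-1}g)=\kappa_i\,\pi_{\alpha_i}(n)D_i(g),
\end{equation}
for a constant $\kappa_i\neq0$. For $j\neq i$, the function $D_j(\sigma_{\alpha_i}^{-1}g)$ is a non-zero constant multiple of $D_j(g)$.

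Fix a path $u=u_{\mathbf X}$. For $g\in G$, let $z_i(g)$ be the number of zeros of $t\mapsto D_i(g^{-1}u(t))$. It is finite by Theorem \ref{thm main}. The identity (\ref{eq wronskian}) used below is the one behind the reproduction procedure of Mukhin and Varchenko \cite{MV}.

\begin{lm}\label{lm split}
We have $z_j(g\sigma_{\alpha_i})=z_j(g)$ for $j\neq i$, and
$$z_i(g\sigma_{\alpha_i})\leq z_i(g)+\sum_{j\sim i}z_j(g)+1.$$
\end{lm}

\begin{proof}
Only the inequality needs proof. Let $\phi_j=D_j(g^{-1}u)$ and $\psi=D_i(\sigma_{\alpha_i}^{-1}g^{-1}u)$, and let $\beta>0$ be the component of $u^{-1}\dot u$ in $\lu_{\alpha_i}$. Where $g^{-1}u=nlv$, Lemma \ref{lm chart} shows that $\pi_{\alpha_i}(n)$ has derivative $l^{\alpha_i}\beta$. With (\ref{eq minors}) this gives
\begin{equation}\label{eq wronskian}
\phi_i\dot\psi-\dot\phi_i\psi=\kappa_i\,\beta\prod_{j\sim i}\phi_j^{\,-\langle\alpha_i,\alpha_j^\vee\rangle}.
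\end{equation}
Only finitely many times have been excluded, so (\ref{eq wronskian}) holds everywhere, with one-sided derivatives at the ends of the pieces.

Let $A$ be the zero set of $\phi_i$, and let $B$ be that of $\prod_{j\sim i}\phi_j$. By (\ref{eq wronskian}), the zeros of $\psi$ in $A$ belong to $A\cap B$. The complement of $A\cup B$ has at most $|A\cup B|+1$ components $J$, and $\psi/\phi_i$ is strictly monotone on each set $\overline J\setminus A$. Hence $\psi$ has at most $|A\cap B|+|A\cup B|+1=|A|+|B|+1$ zeros.
\end{proof}

\begin{thm}\label{thm split}
Let $G$ be split, with Coxeter number $h$. Fewer than $(h-1)(1+\sqrt2)^h$ members of a positive tuple fail to be transverse to a given flag $y$.
\end{thm}

\begin{proof}
By Proposition \ref{prop interpolation} we may assume that the tuple lies on the path $u(t)x_-$. As in the proof of Theorem \ref{thm main}, choose $g$ with $gx_-=y$ and $z_i(g)=0$ for all $i$.

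Split the nodes into two classes, neither of which contains adjacent nodes, and let $\tau_1$ and $\tau_2$ be the products of the corresponding simple reflections. Let $w_k$ be the alternating product $\tau_1\tau_2\tau_1\cdots$ with $k$ factors. Then $w_h$ is the longest element of the Weyl group \cite[Chap.~V, \S6, Ex.~2]{B}. Put $z_{i,k}=z_i(gw_k)$ and $z_{i,-1}=0$. By Lemma \ref{lm split}, for $k\geq1$ either $z_{i,k}=z_{i,k-1}$ or
$$z_{i,k}\leq z_{i,k-2}+\sum_{j\sim i}z_{j,k-1}+1.$$

There are positive integers $b_i$ with $\sum_{j\sim i}b_j\leq2b_i$ and $\sum_ib_i\leq h-1$. In types $D$ and $E$ take the coefficients of the highest root, and in the other types take $b_i=1$. By induction $z_{i,k}\leq b_is_k$, where $s_{-1}=s_0=0$ and $s_k=2s_{k-1}+s_{k-2}+1$. The numbers $s_k+\frac12$ satisfy the homogeneous recursion, and are equal to $\frac12$ and $\frac32$ for $k=0,1$. So $s_k<(1+\sqrt2)^k$. The number of times at which the path is not transverse to $y=gw_hx_+$ is at most $\sum_iz_{i,h}\leq(h-1)s_h$.
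\end{proof}

\section{Indefinite orthogonal groups and the Frenet property}\label{sec orthogonal}

\subsection{Bending a causal path}
The next proposition holds for every positive structure. The first half of its proof is in the spirit of M.~Shapiro's theorem \cite{Sh} that convex curves form a connected component in a space of non-degenerate curves.

\begin{lm}\label{lm exp}
We have $\exp C\subset U^{>0}$. Hence the flags $u_{\mathbf X}(t)x_-$, $t\in[0,K]$, are pairwise transverse.
\end{lm}

\begin{proof}
Let $E\in C$. By the Lie product formula, $\exp E$ lies in the closed semigroup $U^{\geq0}$. By Theorem \ref{thm main}, $\exp(tE)x_-$ is transverse to $x_-$ for some $t>0$. The elements $\exp(tE)$, $t>0$, are conjugate under the one-parameter subgroup of $L$ which defines the grading, so the same holds for $t=1$. As $\exp E$ lies in the closure of $U^{>0}$, part \textit{2.} of Proposition \ref{prop semigroup} gives $\exp E\in U^{>0}$. It follows that $u_{\mathbf X}(t)^{-1}u_{\mathbf X}(t')\in U^{>0}$ for $t<t'$.
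\end{proof}

\begin{prop}\label{prop bending}
Let $u=u_{\mathbf X}$ and $0<t_1<\dots<t_m<K$. For each $j$, let $Y_j$ belong to the nilradical $\Ad(u(t_j))\lu^-$ of the flag $u(t_j)x_-$. If the $Y_j$ commute with one another and $\sum_jY_j=0$, then all of them vanish.
\end{prop}

\begin{proof}
For $s\in\R$ define
$$g_s(t)=\exp\Big(s\sum_{t_j<t}Y_j\Big)u(t).$$
Then $g_s^{-1}\dot g_s=u^{-1}\dot u$ on every piece. Since the $Y_j$ commute,
$$g_s(t_j+)=g_s(t_j-)\exp\big(s\,\Ad(u(t_j)^{-1})Y_j\big)\in g_s(t_j-)U^-.$$
So $g_s$ is a causal lift, with $g_s(0)=1$ and $g_s(K)=u(K)$. The flag $g_s(t)x_-$ depends continuously on $(s,t)$.

Let $S$ be the set of $s$ such that $g_s(t)x_-$ is transverse to $x_+$ for all $t$. It is open and contains $0$. For $s\in S$, Lemma \ref{lm chart} gives $g_s(t)x_-=n_s(t)x_-$, where $n_s^{-1}\dot n_s\in C$, $n_s(0)=1$ and $n_s(K)=u(K)$. By Lemma \ref{lm compact}, all the paths $n_s$ lie in one compact subset of $U$. Hence $S$ is closed, and $S=\R$.

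Suppose that $j$ is the first index with $Y_j\neq0$, and let $Y=\Ad(u(t_j)^{-1})Y_j\in\lu^-$. For $t>t_j$ close to $t_j$, the element $a=u(t_j)^{-1}u(t)$ lies in $\exp C\subset U^{>0}$, and $g_s(t)=u(t_j)\exp(sY)a$. As $S=\R$, the flags $\exp(sY)ax_-$ are all transverse to $x_+$. They are also transverse to $x_-$, because $\exp(sY)$ fixes $x_-$. By Proposition \ref{prop semigroup}, they all belong to $(U^-)^{>0}x_+$. Writing $ax_-=bx_+$ with $b\in U^-$, we obtain
$$\exp(sY)\,b\in(U^-)^{>0}\qquad\text{for all }s\in\R.$$
Now apply Lemma \ref{lm compact} to the group $U^-$. The projection of $\exp(sY)b$ to $\g_{-1}$ is an affine function of $s$ with values in a cone containing no line, so it is constant. Therefore $\exp(sY)b$ is bounded, which contradicts $Y\neq0$.
\end{proof}

\subsection{The principal curve}
From now on $\g=\so(p,q)$ with $2\leq p<q$, and $\Theta$ is as in the third row of Table \ref{tab}. The form $\langle\ ,\ \rangle$ on $\R^{p,q}$ has $p$ positive and $q$ negative squares. We identify $\F$ with the variety of isotropic flags $x^1\subset\dots\subset x^{p-1}$, and put $x^0=0$. Since $p\neq q$, every automorphism of $\g$ comes from an isometry of $\R^{p,q}$. Transverse flags $x,y$ satisfy $x^{p-1}\cap y^{p-1}=0$.

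We identify $\g$ with $\Lambda^2\R^{p,q}$ by $(a\wedge b)z=\langle a,z\rangle b-\langle b,z\rangle a$. The stabiliser of an isotropic subspace $A$ has nilradical $A\wedge A^\perp$. This is abelian if $A$ is a line, and it is contained in the nilradical of any flag of which $A$ is a member.

Choose isotropic vectors $e_i$ and $f_i$, $1\leq i\leq p-1$, such that $\langle e_i,f_j\rangle=\delta_{ij}$, the space $x_+^k$ is spanned by $e_1,\dots,e_k$, and $x_-^k$ is spanned by $f_1,\dots,f_k$. Their orthogonal complement $W$ has signature $(1,q-p+1)$. We have
$$\lu_{\alpha_i}=\R\,e_i\wedge f_{i+1}\quad(i<p-1),\qquad \lu_{\alpha_{p-1}}=e_{p-1}\wedge W,$$
and $c_{\alpha_{p-1}}$ corresponds to one component of $\{w\in W:\langle w,w\rangle>0\}$.

Fix $E\in C$, with last component $e_{p-1}\wedge w$. Up to non-zero factors, $E$ acts by
$$f_1\mapsto\dots\mapsto f_{p-1}\mapsto w\mapsto e_{p-1}\mapsto\dots\mapsto e_1\mapsto0.$$
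These $2p-1$ vectors span a subspace $R$ of signature $(p,p-1)$, and $E$ is a principal nilpotent element of the split subalgebra $\so(R)$. The \textbf{principal curve}
$$\xi(t)=\exp(tE)f_1$$
is thus a rational normal curve of degree $2p-2$ in $R$. The subspace $\exp(tE)x_-^k$ is spanned by $\xi(t),\xi'(t),\dots,\xi^{(k-1)}(t)$.

\subsection{The Frenet property}
Fix integers $0<k_1<\dots<k_m<K$. For $\mathbf X\in C^K$ write $x_j=u_{\mathbf X}(k_j)x_-$. For $\mathbf a=(a_1,\dots,a_m)$ with $0\leq a_j\leq p-1$, put
$$|\mathbf a|=\sum_ja_j,\qquad V_{\mathbf a}(\mathbf X)=x_1^{a_1}+\dots+x_m^{a_m}.$$

\begin{lm}\label{lm independent}
Let $|\mathbf a|\geq2p-2$, and let $v\neq0$ be an isotropic vector orthogonal to $V_{\mathbf a}(\mathbf X)$. Then the natural map
$$x_1^{a_1}\oplus\dots\oplus x_m^{a_m}\longrightarrow v^\perp/\R v$$
from the external direct sum is injective.
\end{lm}

\begin{proof}
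We first show that $v\notin x_j^{a_j}$ for all $j$. Otherwise $(x_j^{a_j})^\perp$ is a subspace of $v^\perp$ of codimension $a_j-1$. Since $\sum_{i\neq j}a_i\geq p-1\geq a_j$, there are vectors $z_i\in x_i^{a_i}$, $i\neq j$, not all zero, such that
$$z_j:=-\sum_{i\neq j}z_i\in(x_j^{a_j})^\perp.$$
For every $i$, including $i=j$, the element $Y_i=v\wedge z_i$ belongs to $x_i^{a_i}\wedge(x_i^{a_i})^\perp$, and hence to the nilradical of $x_i$. These elements lie in the abelian algebra $v\wedge v^\perp$ and add up to zero. By Proposition \ref{prop bending} they all vanish. So $v\in x_i^{a_i}$ for some $i\neq j$, which is impossible because $x_i$ and $x_j$ are transverse.

Now let $z_i\in x_i^{a_i}$, $1\leq i\leq m$, satisfy $\sum_iz_i\in\R v$. Proposition \ref{prop bending} applies again to the elements $v\wedge z_i$, and gives $z_i\in\R v\cap x_i^{a_i}=0$.
\end{proof}

\begin{lm}\label{lm dichotomy}
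Let $|\mathbf a|\geq2p-2$. Then $V_{\mathbf a}(\mathbf X)^\perp$ contains an isotropic line either for all $\mathbf X\in C^K$ or for none.
\end{lm}

\begin{proof}
Let $Q$ be the compact manifold of isotropic lines. Consider the closed subset of $C^K\times Q$ defined by
$$\langle v,u_{\mathbf X}(k_j)f_i\rangle=0\qquad(1\leq j\leq m,\ 1\leq i\leq a_j).$$
Its projection to $C^K$ is closed. The tangent space to $Q$ at $\R v$ is isomorphic to $v^\perp/\R v$, on which the form is non-degenerate. By Lemma \ref{lm independent}, at each solution the differentials of the equations along $Q$ are linearly independent. By the implicit function theorem the projection is also open. It remains to note that $C^K$ is connected.
\end{proof}

\begin{thm}\label{thm frenet}
Let $(x_1,\dots,x_m)$ be a positive tuple of isotropic flags in $\R^{p,q}$. Let $0\leq a_j\leq p-1$, and put $V=x_1^{a_1}+\dots+x_m^{a_m}$.
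\begin{enumerate}
\item[1.] If $\sum_ja_j=2p-2$, then the sum is direct and $V^\perp$ contains an isotropic line.
\item[2.] If $\sum_ja_j=2p-1$, then the sum is direct and $V$ has signature $(p,p-1)$. In particular $V^\perp$ is negative definite, and contains no isotropic line.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop interpolation}, it is enough to prove both statements for the spaces $V_{\mathbf a}(\mathbf X)$, with $\mathbf X\in C^K$ arbitrary. Let $\mathbf E=(E,\dots,E)$, so that $u_{\mathbf E}(t)=\exp(tE)$.

To prove \textit{1.}, we first claim that any vectors $\xi(t_1),\dots,\xi(t_{2p-2})$ with $0<t_1<\dots<t_{2p-2}$ are orthogonal to some isotropic line. All these configurations arise from $\mathbf a=(1,\dots,1)$, $k_j=j$ and $K=2p-1$, by taking for the $X_k$ positive multiples of $E$. By Lemma \ref{lm dichotomy}, one example suffices. Take the times $i\epsilon$ and $i/\epsilon$, $1\leq i\leq p-1$. As $\epsilon\to0$, the span of the corresponding vectors tends to $x_-^{p-1}\oplus x_+^{p-1}$. Its orthogonal complement tends to $W$, and is therefore indefinite for small $\epsilon$. This proves the claim.

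Now let $|\mathbf a|=2p-2$, and let $a_j$ of the times tend to $k_j$ for each $j$. By compactness of $Q$, in the limit we obtain an isotropic vector $v\neq0$ such that the polynomial $\langle v,\xi(t)\rangle$ vanishes to order at least $a_j$ at $k_j$. Thus $v$ is orthogonal to $V_{\mathbf a}(\mathbf E)$. By Lemma \ref{lm dichotomy}, $V_{\mathbf a}(\mathbf X)^\perp$ contains an isotropic line for every $\mathbf X$. Lemma \ref{lm independent} then shows that the sum is direct.

As for \textit{2.}, let $|\mathbf a|=2p-1$. A non-zero polynomial of degree at most $2p-2$ cannot have $2p-1$ zeros counted with multiplicity, so $V_{\mathbf a}(\mathbf E)=R$. The space $R^\perp$ is negative definite. By Lemma \ref{lm dichotomy}, $V_{\mathbf a}(\mathbf X)^\perp$ contains no isotropic line for any $\mathbf X$. In particular $V_{\mathbf a}(\mathbf X)$ is non-degenerate.

Let $\mathbf a'$ be obtained from $\mathbf a$ by lowering one non-zero entry by one. By \textit{1.}, the subspace $V_{\mathbf a'}(\mathbf X)$ has dimension $2p-2$ and is orthogonal to an isotropic line. So it is strictly contained in $V_{\mathbf a}(\mathbf X)$, which must have dimension $2p-1$. Hence the spaces $V_{\mathbf a}(\mathbf X)$ form a continuous family of non-degenerate subspaces over the connected set $C^K$, and they all have the signature of $R$.
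\end{proof}

Taking $a_j\in\{0,1\}$ gives the optimal bound for isotropic lines stated in the introduction.

\begin{cor}
Let $x:S^1\to\F$ be a positive map for $\so(p,q)$, and let $v\neq0$ satisfy $\langle v,v\rangle\geq0$. Then $v$ is orthogonal to $x^1(t)$ for at most $2p-2$ values of $t$. Conversely, every set of $2p-2$ points of the circle arises in this way from an isotropic vector.
\end{cor}

\end{document}
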